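\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Tuning by Jensen's inequality: an elementary proof of polynomial
tuning for multi-parametric samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-parametric Boltzmann sampler is tuned by choosing its variables so
that the generated objects contain, on average, prescribed numbers of atoms
of each kind. Bendkowski, Bodini and Dovgal showed that tuning is a convex
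optimisation problem, solvable in polynomial time for context-free
specifications.

We give a simpler proof. The reduction to convex optimisation follows from
Jensen's inequality and an induction on the height of derivation trees. The
running time follows from Cramer's rule and the ellipsoid method. Singular
samplers are covered as well. The proof uses no covariance matrices,
singularity analysis or self-concordant barriers, and the time bound involves
no unestimated starting point.
\end{abstract}

\tableofcontents

\section{Introduction}
Large random words, trees and tilings are commonly produced with the
\emph{Boltzmann samplers} of Duchon, Flajolet, Louchard and
Schaeffer~\cite{DFLS04}. Such a sampler is read off from a combinatorial
specification and has one real variable for each kind of atom. Finding values
of these variables which yield a desired average composition is the
\emph{tuning problem}.

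Denise, Ponty and Termier~\cite{DPT10} studied tuning for strongly connected
grammars using the asymptotic results of Drmota~\cite{Drm97}. Bodini and
Ponty~\cite{BP10} gave a locally convergent tuning algorithm. A global solution
is due to Bendkowski, Bodini and Dovgal~\cite{BBD18,BBD22}. Their main result is
that, in logarithmic variables, tuning is equivalent to a convex programme. For
context-free specifications this programme can be written directly from the
rules, and solved in time polynomial in the length of the specification and the
logarithm of the target size.

Their proof has four stages. The general equivalence comes from identifying a
Hessian with a covariance matrix. Context-free systems are handled by moving
slack along paths of the dependency graph. Singular samplers are treated with
the Drmota--Lalley--Woods expansion. Finally, the running time rests on
self-concordant barriers and the theory of Nesterov and
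Nemirovskii~\cite{NN94}. We know of no later proof.

In the present paper we replace each stage by an elementary argument. One
application of Jensen's inequality gives the general equivalence
(Theorem~\ref{thm:general}). One induction extends it to context-free systems
(Theorem~\ref{thm:cf}). The same inequality, applied at each fixed size, shows
that singular tuning vectors are optimal, and pumping together with Farkas'
lemma gives the converse (Theorem~\ref{thm:singular}). For the running time, we
show by Cramer's rule that it suffices to minimise one convex function on an
explicit cube (Theorem~\ref{thm:time}).

The first stage is already short in~\cite{BBD22}, so most of the saving lies in
the other three. Our route also settles two points left implicit there: why
the programme selects the generating functions among the positive solutions of
the system, and why the starting point costs only polynomial time. As in the
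rigorous part of~\cite[Section 4]{BBD22}, the time bound concerns polynomial
systems, and precision refers to the value of the objective.

The tools are classical. Lemma~\ref{lem:jensen} is the variational principle
for exponential families, see~\cite{WJ08}. Lemma~\ref{lem:least} is Kleene's
fixed point argument, see~\cite{EKL10}; the region it describes underlies the
analytic samplers of Bodini, Lumbroso and Rolin~\cite{BLR15}. Our pumping
argument is a variant of Fekete's lemma, and the way we deduce convergence of
frequencies from it is standard for convex
functions~\cite[Section 24]{Roc70}. Bounding an approximate minimiser and then
running the ellipsoid method is the strategy of Singh and Vishnoi~\cite{SV14}
and Straszak and Vishnoi~\cite{SV17}. The closest bounds of this kind, for
geometric programmes, are due to B\"urgisser, Li, Nieuwboer and
Walter~\cite{BLNW20} and to Friedland and Gaubert~\cite{FG23}. We use none of
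these bounds, and no statement of~\cite{BBD18,BBD22}.

Section~\ref{sec:sampling} fixes the notation and proves three short lemmas.
Section~\ref{sec:tuning} reduces tuning to convex optimisation, and
Section~\ref{sec:complexity} bounds the running time.

\section{Samplers and specifications}\label{sec:sampling}
Exponentials, logarithms and inequalities of vectors are taken
coordinate-wise, and $z^a$ stands for $\prod_j z_j^{a_j}$.

\subsection{Boltzmann distributions}
Consider a non-empty countable set of objects $t$, each with a weight $w(t)>0$
and a \emph{composition size} $N(t)\in\N^k$. For $z>0$ put
\[
  F(z)=\sum_t w(t)z^{N(t)}\in(0,\infty].
\]
Every non-zero power series with non-negative coefficients has this form. By
H\"older's inequality, $\log F(e^\xi)$ is convex in $\xi$. When $F(z)<\infty$,
the Boltzmann distribution is $\mathbb P_z(t)=w(t)z^{N(t)}/F(z)$. We call $z$ a
\emph{tuning vector} for the target $\nu\in\R^k$ if $\E_zN=\nu$. In the interior
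of the set of convergence this is the usual system
$z_j\partial_{z_j}F/F=\nu_j$.

\begin{lemma}[Tangent inequality]\label{lem:jensen}
If $e^\xi$ is a tuning vector for $\nu$, then for every $\xi'\in\R^k$
\[
  \log F(e^{\xi'})\geq\log F(e^\xi)+\nu^\top(\xi'-\xi).
\]
If equality holds, then $\mathbb P_{e^{\xi'}}=\mathbb P_{e^\xi}$.
\end{lemma}
\begin{proof}
By Jensen's inequality,
$F(e^{\xi'})/F(e^\xi)=\E_{e^\xi}\,e^{(\xi'-\xi)^\top N}\geq
e^{(\xi'-\xi)^\top\nu}$. Equality forces $(\xi'-\xi)^\top N(t)$ to be
independent of $t$, and then the two distributions coincide.
\end{proof}

\subsection{Positive systems}
\begin{Definition}[Positive system]
A \emph{positive system} consists of equations
\[
  C_i=\Phi_i(C,z)=\sum_{r\in R_i}w_r\,C^{b_r}z^{a_r},\qquad i=1,\dots,m,
\]
where the $R_i$ are disjoint countable sets of \emph{rules}, $w_r>0$,
$b_r\in\N^m$ and $a_r\in\N^k$. It is \emph{polynomial} if $R=\bigcup_iR_i$ is
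finite.
\end{Definition}

Polynomial systems describe unambiguous context-free grammars. Infinite sets of
rules allow labelled sequences, sets and cycles, with any restrictions on
cardinality.

A \emph{tree of class $i$} is finite and consists of a root carrying a rule
$r\in R_i$, followed in a fixed order by $b_{rj}$ subtrees of class $j$ for
each $j$. Its weight is the product of the $w_r$ over its nodes, and its
composition size is the sum of the $a_r$. Let $C_i(z)$ be the generating
function of these trees. The dependency graph has an edge $i\to j$ if
$b_{rj}>0$ for some $r\in R_i$. Throughout, every class contains a tree and is
reachable from class~$1$. A polynomial system is \emph{well-founded} if it has
finitely many trees of each composition size. This is the usual condition
of~\cite{PSS12}, see~\cite[Section 2.1]{BD26}.

A \emph{context} from $i$ to $j$ is a tree of class $i$ with one subtree of
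class $j$ replaced by a hole. Such a context $\kappa$ exists whenever $j$ is
reachable from $i$, and filling its hole shows that
\begin{equation}\label{eq:context}
  C_i(z)\geq w(\kappa)z^{N(\kappa)}C_j(z).
\end{equation}

Let $d=m+k$. For $y=(c,\xi)\in\R^d$ and $r\in R_i$ define the linear form
$\ell_r(y)=b_r^\top c+a_r^\top\xi-c_i$. We call $y$ \emph{feasible} if
$c\geq\log\Phi(e^c,e^\xi)$, that is, if
\begin{equation}\label{eq:feasible}
  \sum_{r\in R_i}w_re^{\ell_r(y)}\leq1\qquad\text{for } i=1,\dots,m.
\end{equation}
The feasible set is clearly convex.

\begin{lemma}[Least solution]\label{lem:least}
If $(c,\xi)$ is feasible, then $C(e^\xi)\leq e^c$. Conversely, if
$C_1(e^\xi)<\infty$, then $(\log C(e^\xi),\xi)$ is feasible, with equality
in~\eqref{eq:feasible}.
\end{lemma}
\begin{proof}
Let $C^{[h]}$ be the value at $e^\xi$ of the generating functions of trees of
height less than $h$. Then $C^{[0]}=0$, and $C^{[h]}\leq e^c$ implies
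$C^{[h+1]}=\Phi(C^{[h]},e^\xi)\leq\Phi(e^c,e^\xi)\leq e^c$. Let $h\to\infty$.
Conversely, all the $C_j(e^\xi)$ are finite by~\eqref{eq:context}, and they
satisfy the system.
\end{proof}

\begin{lemma}[Interior direction]\label{lem:interior}
For a well-founded polynomial system there is $y_1\in\R^d$ such that
$\ell_r(y_1)\leq-1$ for all rules $r$.
\end{lemma}
\begin{proof}
Let $\mu_i$ be the least number of atoms in a tree of class $i$, and let
$\gamma_i$ be the largest number of nodes among the finitely many trees
attaining it. For $r\in R_i$, the excess $x_r=\|a_r\|_1+b_r^\top\mu-\mu_i$ is a
non-negative integer, and $x_r=0$ implies $\gamma_i\geq1+b_r^\top\gamma$. Hence
$y_1=(\gamma-\tau\mu,-\tau\mathbf 1)$ satisfies
$\ell_r(y_1)=b_r^\top\gamma-\gamma_i-\tau x_r\leq-1$ for large $\tau$.
\end{proof}

\section{Tuning by convex programmes}\label{sec:tuning}

\subsection{Arbitrary generating functions}
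\begin{theorem}[General tuning]\label{thm:general}
Let $F$ have non-negative coefficients, and suppose that a tuning vector $z^*$
for $\nu$ exists. Then $e^\xi$ is a tuning vector if and only if $\xi$ comes
from an optimal point of the convex programme
\[
  \begin{cases}
    \varphi-\nu^\top\xi\to\min_{\varphi,\xi},\\
    \varphi\geq\log F(e^\xi).
  \end{cases}
\]
The same holds if $e^\xi$ is restricted to any set $\Omega$ containing $z^*$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:jensen}, every tuning vector minimises
$\log F(e^\xi)-\nu^\top\xi$. Any minimiser then gives equality in the tangent
inequality at $z^*$. So it has the same distribution as $z^*$, and hence the
same mean.
\end{proof}

\subsection{Context-free specifications}
\begin{theorem}[Finite expectations]\label{thm:cf}
Consider a positive system, and suppose that $C_1$ has a tuning vector $z^*$
for $\nu$. Then the optimal points of the convex programme
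\begin{equation}\label{eq:finite}
  \begin{cases}
    c_1-\nu^\top\xi\to\min_{c,\xi},\\
    c\geq\log\Phi(e^c,e^\xi)
  \end{cases}
\end{equation}
are exactly the points $(\log C(z),\log z)$, where $z$ is a tuning vector for
$\nu$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:least} and~\ref{lem:jensen}, every feasible point satisfies
\begin{equation}\label{eq:chain}
  c_1-\nu^\top\xi\;\geq\;\log C_1(e^\xi)-\nu^\top\xi
  \;\geq\;\log C_1(z^*)-\nu^\top\log z^*.
\end{equation}
A tuning vector $z$ gives the feasible point $(\log C(z),\log z)$, at which
both inequalities are equalities. Conversely, two equalities mean that $e^\xi$
is a tuning vector and $e^{c_1}=C_1(e^\xi)$. If $e^{c_j}>C_j(e^\xi)$ and
$i\to j$, then $e^{c_i}\geq\Phi_i(e^c,e^\xi)>C_i(e^\xi)$. Since all classes are
reachable from class $1$, there is no such $j$.
\end{proof}

\begin{Remark}
The gap in the second inequality of~\eqref{eq:chain} equals the
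Kullback--Leibler divergence
$\E_{z^*}\log(\mathbb P_{z^*}/\mathbb P_{e^\xi})$. So a feasible point with
objective within $\varepsilon$ of the optimum gives a sampler within divergence
$\varepsilon$ of the exactly tuned one.
\end{Remark}

\subsection{Singular samplers}
Split the atomic variables as $(z,u)=(e^\xi,e^\eta)$, where the scalar $z$
marks the size. Write $C_1(z,u)=\sum_nA_n(u)z^n$, and let $\rho(u)$ be its
radius of convergence. The index $n$ ranges over
$S=\{n\geq1:A_n\neq0\}$. The mean frequencies of the marked atoms in a tree of
size $n$ form the vector
\[
  \alpha_n(u)=\frac{\operatorname{diag}(u)\nabla A_n(u)}{nA_n(u)}.
\]
As in~\cite{BBD22}, the pair $(\rho(u),u)$ \emph{tunes the singular sampler} to
$\alpha$ if $\alpha_n(u)\to\alpha$.

\begin{theorem}[Infinite expectations]\label{thm:singular}
Consider a recursive, strongly connected polynomial system with finitely many
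trees of each size. Then $(e^\xi,e^\eta)$ tunes the singular sampler to $\alpha$
if and only if $(\xi,\eta)$ solves the convex programme
\begin{equation}\label{eq:singular}
  \begin{cases}
    \xi+\alpha^\top\eta\to\max_{c,\xi,\eta},\\
    c\geq\log\Phi(e^c,e^\xi,e^\eta).
  \end{cases}
\end{equation}
Precisely, for fixed $\eta$ the supremum of the feasible $\xi$ is
$\log\rho(e^\eta)$, and $\alpha_n(e^\eta)\to\alpha$ if and only if $\eta$
maximises $\log\rho(e^\eta)+\alpha^\top\eta$. The supremum is attained if some
rule has at least two children.
\end{theorem}

For linear systems such as $C=1+zC$, the maximum in~\eqref{eq:singular} has to
be read as a supremum.

\begin{proof}
Whenever $u$ is fixed, we may absorb it into the weights. A large multiple of
the vector of Lemma~\ref{lem:interior} is then feasible, so $\rho>0$ by
Lemma~\ref{lem:least}. A non-trivial context from a class to itself has
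positive size, since it can be iterated. Iterating one also shows that $S$ is
infinite and $\rho<\infty$. Lemma~\ref{lem:least} identifies the supremum as
$\log\rho$.

For $\rho/2\leq z<\rho$, the $C_i$ are bounded away from zero, and their ratios
are bounded by~\eqref{eq:context}. A rule in $R_i$ with at least two children
therefore gives $C_i\geq\mathrm{const}\cdot C_i^2$. In that case $C$ is finite
at $\rho$, and the supremum is attained.

Put $\psi_n(\eta)=\frac1n\log A_n(e^\eta)$ and
$\psi(\eta)=-\log\rho(e^\eta)=\limsup\psi_n(\eta)$. The vector $\eta$ is a
maximiser exactly when
\begin{equation}\label{eq:subgradient}
  \psi(\eta')\geq\psi(\eta)+\alpha^\top(\eta'-\eta)\qquad\text{for all }\eta'.
\end{equation}
Lemma~\ref{lem:jensen}, applied to $A_n$, reads
\begin{equation}\label{eq:size}
  \psi_n(\eta')\geq\psi_n(\eta)+\alpha_n(e^\eta)^\top(\eta'-\eta).
\end{equation}
If $\alpha_n(e^\eta)\to\alpha$, taking upper limits
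gives~\eqref{eq:subgradient}. Thus tuning vectors are optimal.

For the converse, we show below that $\psi_n\to\psi$ pointwise and that, given
$\eta$, at most one $\alpha$ satisfies~\eqref{eq:subgradient}. This suffices.
Indeed, \eqref{eq:size} with $\eta'-\eta=\mathbf 1$ then bounds the non-negative
vectors $\alpha_n(e^\eta)$, and shows that each of their limit points
satisfies~\eqref{eq:subgradient}.

\smallskip
\textbf{Convergence of $\psi_n$.}
Fix $u$ and a large $s\in S$. Two nodes of the same class on one branch carry
subtrees of different sizes, so trees of size $s$ have height less than
$m(s+1)$. Group the trees of class $1$ and size $s$ by the depth and the rule
of their leftmost leaf. There are $O(s)$ groups. In each tree of the heaviest
group, replace that leaf by a fixed context from its class to class $1$. We
obtain distinct contexts from $1$ to $1$, with the hole in a common position, a
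common size $s'=s+O(1)$, and total weight $W$ satisfying
$\log W\geq\log A_s-O(\log s)$.

Write $n\in S$ as $n_0+qs'$, where $n_0$ is the least element of $S$ congruent
to $n$ modulo $s'$. Stack $q$ of these contexts above a fixed tree of size
$n_0$. Different choices give different trees, because the positions of the
holes are known. Hence $A_n\geq\mathrm{const}\cdot W^q$, with a positive
constant independent of $n$, and $\liminf\psi_n\geq(\log W)/s'$. Letting
$s\to\infty$ along a sequence on which $\psi_s\to\psi$, we get
$\liminf\psi_n\geq\psi$.

\smallskip
\textbf{Uniqueness of $\alpha$.}
For $z<\rho(u)$ put $y(z)=(\log C(z,u),\log z,\eta)$. The numbers
$p_r(z)=w_re^{\ell_r(y(z))}$ sum to one over each $R_i$. Choose a sequence
$z\uparrow\rho$ along which they converge, say to $p_r$. The bounds on the
$C_i$ and their ratios show that $p_r>0$ if $r$ has a child. So the matrix
$M_{ij}=\sum_{r\in R_i}p_rb_{rj}$ is irreducible. Let
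$h_i=\sum_{r\in R_i}p_r\ell_r$.

Suppose that $\alpha$ satisfies~\eqref{eq:subgradient}, and let $f$ be the
linear form $(c,\xi,\eta)\mapsto-\xi-\alpha^\top\eta$. Then $f(y(z))$ tends to
the infimum of $f$ on the feasible set. Let $\delta\in\R^d$ have
$h_i(\delta)<0$ for all $i$. For a small fixed $\tau>0$ we have
$\sum_{r\in R_i}p_re^{\tau\ell_r(\delta)}<1$ for all $i$. So $y(z)+\tau\delta$
is eventually feasible, whence $f(\delta)\geq0$. Adding small multiples of
$y_1$ from Lemma~\ref{lem:interior}, we see that $f(\delta)\geq0$ whenever all
$h_i(\delta)\leq0$.

By Farkas' lemma, $-f=\sum_iX_ih_i$ for some row vector $X\geq0$. Comparing
coefficients,
\[
  XM=X\qquad\text{and}\qquad(1,\alpha)=\sum_iX_i\sum_{r\in R_i}p_ra_r.
\]
By the Perron--Frobenius theorem, the first equation determines $X$ up to a
scalar. The first coordinate of the second fixes that scalar. Hence $\alpha$ is
determined by $p$, which was chosen independently of $\alpha$.
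\end{proof}

\section{Complexity of tuning}\label{sec:complexity}
We use two general algorithms. A solvable system of rational linear
inequalities can be solved in polynomial time~\cite[Chapter 13]{Sch86}, and a
convex function can be minimised on a cube.

\begin{proposition}[Ellipsoid method, {\cite[Theorem 4.3.13]{GLS88}}]
\label{prop:ellipsoid}
Let $G\colon\R^d\to\R$ be convex. Suppose that, for rational $y$ and
$\sigma>0$, the value $G(y)$ can be computed within $\sigma$ in time polynomial
in a parameter $\Lambda$ and the bit lengths of $y$ and $\sigma$. Then, given
rational $B,\varepsilon>0$, one can find a rational $y$ with
$G(y)\leq\min_{[-B,B]^d}G+\varepsilon$ in time polynomial in $\Lambda$, $d$ and
the bit lengths of $B$ and $\varepsilon$.
\end{proposition}

Let $L\geq d+|R|$ be the bit length of a polynomial system with rational
weights. The vector $v$ below may be real, provided that its binary digits are
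available on request.

\begin{theorem}[Polynomial-time tuning]\label{thm:time}
Consider a well-founded polynomial system of length $L$, and let
$f(y)=v^\top y$ have a finite infimum $f^*$ on the feasible set. For
$0<\varepsilon<1$, a rational feasible point $y$ with
$f(y)\leq f^*+\varepsilon$ can be computed in time polynomial in $L$,
$\log(2+\|v\|_1)$ and $\log(1/\varepsilon)$.

In particular, this applies to~\eqref{eq:finite} and~\eqref{eq:singular}
whenever the corresponding tuning problem has a solution. For~\eqref{eq:finite},
$\|v\|_1$ is one plus the total target size.
\end{theorem}
\begin{proof}
The feasible set is $\{g\leq0\}$, where
$g(y)=\max_i\log\sum_{r\in R_i}w_re^{\ell_r(y)}$ is convex. Fix an integer
$K=O(L)$ with $K\geq|\log w_r|+\log|R|+1$ for all $r$. Then
$\sum_rw_r\leq e^K$, and feasible points satisfy $\ell_r\leq K$ for all $r$. By
Lemma~\ref{lem:interior} and linear programming, we can compute a rational
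$y_0$ with all $\ell_r(y_0)\leq-K$. It satisfies $g(y_0)\leq-1$.

The feasible set is stable under adding vectors of the cone
$Q=\{y:\ell_r(y)\leq0\text{ for all }r\}$. As $f^*$ is finite, $f\geq0$ on $Q$.
For feasible $y$ we have $y+y_0\in Q$, and so $f^*\geq-f(y_0)$. Compute a
positive integer $V$ with $2f(y_0)\leq V\leq2f(y_0)+2$. Then
$f(y_0)-f^*\leq V$.

\smallskip
\textbf{Removing the constraints.}
For any $y$ and any $\theta\geq\max(g(y),0)$, the point
$\widehat y=(y+\theta y_0)/(1+\theta)$ is feasible by convexity of $g$.
Therefore
\begin{equation}\label{eq:repair}
  f(\widehat y)-f^*\leq(1+\theta)\bigl(f(\widehat y)-f^*\bigr)
  \leq f(y)+V\theta-f^*.
\end{equation}
So it is enough to find a point at which the convex function
$G=f+V\max(g,0)$ is close to $f^*$.

\smallskip
\textbf{Bounding the search.}
Take a feasible $y$ with $f(y)\leq f^*+\varepsilon$. Put
$T=K+\lceil\log(V/\varepsilon)\rceil$ and $\beta_r=\max(\ell_r(y),-T)$, so that
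$|\beta_r|\leq T$. Consider the linear programme
\[
  f(y')\to\min,\qquad\ell_r(y')\leq\beta_r\quad(r\in R).
\]
The point $y$ satisfies its constraints, and $f\geq0$ on its recession cone
$Q$. So it has a basic optimal solution $y'$: some coordinates vanish, and the
others solve a non-singular square subsystem of the equations
$\ell_r(y')=\beta_r$. The coefficients of the $\ell_r$ are integers of absolute
value at most $2^L$. By Cramer's rule,
\[
  \|y'\|_\infty\leq B:=d!\,2^{Ld}\,T.
\]
Moreover, $f(y')\leq f(y)$ and $e^{\ell_r(y')}\leq e^{\ell_r(y)}+e^{-T}$. Thus
$g(y')\leq\log(1+e^{K-T})\leq\varepsilon/V$, and $G(y')\leq f^*+2\varepsilon$.

\smallskip
\textbf{The algorithm.}
To evaluate $g$, factor the largest $e^{\ell_r(y)}$ out of each sum. What
remains lies in $[e^{-K},e^K]$ and involves only non-positive exponents, so $G$
can be evaluated to any absolute precision in polynomial time. Both $\log V$
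and $\log B$ are polynomially bounded. Proposition~\ref{prop:ellipsoid} returns
$y''$ with $G(y'')\leq f^*+3\varepsilon$. Compute a rational $\theta$ with
$0\leq\theta-\max(g(y''),0)\leq\varepsilon/V$, and output
$(y''+\theta y_0)/(1+\theta)$. This point is feasible, and
by~\eqref{eq:repair} its objective is at most $f^*+4\varepsilon$. It remains to
replace $\varepsilon$ by $\varepsilon/4$.
\end{proof}

\begin{Remark}
The analysis in~\cite{BBD18,BBD22} counts arithmetic operations and omits a
term depending on the starting point; in this model \cite{BBD18} states the
bound $O(L^{3.5}\log(1/\varepsilon))$. That exponent is not lost here. With
$\exp$ and $\log$ at unit cost, $G$ and a subgradient of $G$ take $O(L)$
operations. The randomised cutting plane method of Jiang, Lee, Song and
Wong~\cite{JLSW20} minimises a convex function on a cube, up to a fraction
$\sigma$ of its oscillation and with high probability, using
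$O(d\log(d/\sigma))$ such evaluations and $O(d^3\log(d/\sigma))$ further
operations. Using it in place of Proposition~\ref{prop:ellipsoid} gives
$O(L^3\log(1/\varepsilon))$ operations, plus a term independent of
$\varepsilon$ and polynomial in $L$ and $\log(2+\|v\|_1)$. Vaidya's
deterministic method~\cite{Vai96} has $d^{3.38}$ in place of $d^3$.
\end{Remark}

\end{document}
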